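\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{known}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\MM}{\mathbb M}
\newcommand{\OO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\ap}{ap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rad}{rad}
\begin{document}

\title{Canonical curves with apolarity at most $2g-7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
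The apolarity $\ap(C)$ of a complex canonical curve $C$ of genus $g$ is the Waring rank of the cubic dual to a general Artinian reduction of its coordinate ring. It lies between $g-2$ and $2g-4$, and the curves attaining the two smallest values are known.

We prove that if $\ap(C)\le 2g-7$, then $C$ lies on a surface of degree at most $\ap(C)$. If moreover $C$ covers no curve of genus at least $3$, then $\ap(C)$ is exactly the least degree of a surface containing $C$. The general curve of genus $9$ shows that $2g-7$ cannot be replaced by $2g-6$. We also compute the apolarity of double covers of large genus, and classify the curves with $\ap(C)=g-2+c$ for all $c\ge1$ and $g\ge 7c+7$.
\end{abstract}

\maketitle

\section{Introduction and notation}

We work over $\CC$. Let $C\subseteq\PP^{g-1}$ be a smooth non-hyperelliptic curve of genus $g$, canonically embedded. The quotient of its coordinate ring by two general linear forms is Gorenstein with Hilbert function $(1,g-2,g-2,1)$. Macaulay duality turns this quotient into a cubic form $f$ in $g-2$ variables. The \emph{apolarity} $\ap(C)$ is the least number of cubes of linear forms with sum $f$. One has
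\[
g-2\le\ap(C)\le 2g-4,
\]
the upper bound coming from a construction of Iliev and Ranestad \cite{IR}.

Let $\sigma(C)$ be the least degree of an integral surface containing $C$. An arithmetically Cohen--Macaulay surface of degree $d$ through $C$ gives an expression of $f$ as a sum of $d$ cubes. De Poi and Zucconi \cite{DZ} used surfaces in this way to bound the apolarity of tetragonal curves. The opposite direction, from cubes to surfaces, was settled for $d=g-2$ in \cite{DZ}, and for $d=g-1$ by Ballico, Casnati and Notari \cite{BCN}, who treat both values in every characteristic.

\begin{known}[\cite{DZ}, \cite{BCN}]
Let $g\ge5$ and $d\in\{g-2,g-1\}$. Then $\ap(C)=d$ if and only if $\sigma(C)=d$.
\end{known}

Casnati \cite{Ca1,Ca2} later described the curves with $\sigma(C)=g$ and $\sigma(C)=g+1$, but we know of no result producing a surface from more than $g-1$ cubes. Our main theorem does so for all but the three largest values of the apolarity.

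\begin{thmA}
Let $C$ be a non-hyperelliptic curve of genus $g\ge5$ and let $d\le 2g-7$.
\begin{enumerate}
\item[i)] If $\ap(C)\le d$, then $\sigma(C)\le d$.
\item[ii)] Assume that $d\le g+2$, or that $C$ has no morphism of degree at least $2$ onto a curve of genus at least $3$. Then $\ap(C)=d$ if and only if $\sigma(C)=d$.
\end{enumerate}
\end{thmA}

In particular, for $g\ge8$ the curves studied in \cite{Ca1} and \cite{Ca2} are precisely those of apolarity $g$ and $g+1$.

The assumption in ii) is needed, because the apolarity of a cover can depend on that of its base. Put $\ap(B)=0$ when $B$ is elliptic or hyperelliptic.

\begin{thmB}
Let $C$ be a non-hyperelliptic curve of genus $g$.
\begin{enumerate}
\item[i)] If $C$ is a double cover of a curve $B$ of genus $\gamma\ge1$ and $g\ge14\gamma$, then
\[
\ap(C)=g+2\gamma-3+\ap(B).
\]
\item[ii)] Let $c\ge1$ and $g\ge7c+7$. Then $\ap(C)=g-2+c$ if and only if $C$ is a double cover of a curve $B$ of genus $\gamma\ge1$ with $2\gamma-1+\ap(B)=c$.
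\end{enumerate}
\end{thmB}

For instance, a double cover of large genus of a plane quartic has $\sigma(C)=g+3$ and $\ap(C)=g+4$. So the bound $g+2$ in Theorem A is sharp. The next result shows that $2g-7$ cannot be replaced by $2g-6$ in either part of Theorem A.

\begin{thmC}
A general curve $C$ of genus $g\ge9$ satisfies $2g-6\le\ap(C)\le2g-4$. If $g=9$, then $\ap(C)=12<\sigma(C)$.
\end{thmC}

We do not determine which of the three values is taken by the general curve of genus $g\ge10$, and we do not treat positive characteristic.

The main difficulty in Theorem A is that nothing is known in advance about the position of the $d$ linear forms. We attach operators to $f$ as in Strassen's commutation equations \cite{St}, and let them vary with the Artinian reduction. Their commutators have small rank. After correcting the operators, we show that the commutators vanish on the part of the space that specializes to $C$. The joint spectrum then contains the required surface.

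Section 1 expresses $f$ by residues. The operators are constructed in Section 2 and the surface in Section 3. Sections 4, 5 and 6 contain the proofs of Theorems A, B and C.

\subsection*{Notation}
We set $V=H^0(C,\omega_C)$ and write $I_X\subseteq\Sym V$ for the ideal of $X\subseteq\PP^{g-1}$. Spans are denoted by $\langle\ \rangle$, and $A+u$ stands for $A+\langle u\rangle$. A subscript $\KK$ denotes extension of scalars. For $x\in V^*$ we let $x^2$ and $x^3$ be the multilinear forms $u(x)v(x)$ and $u(x)v(x)w(x)$. A symmetric bilinear form on $V$ is also viewed as a linear functional on quadrics.

\section{Apolarity and residues}

Let $\Lambda=\langle h_1,h_2\rangle\subseteq V$ be a base-point-free pencil. For $P\in H^0(C,\omega_C^3)$ put
\begin{equation}\label{res}
f(P)=\sum_{h_1(p)=0}\Res_p\frac{P}{h_1h_2}=-\sum_{h_2(p)=0}\Res_p\frac{P}{h_1h_2}.
\end{equation}
This functional is non-zero and kills $\Lambda\cdot H^0(C,\omega_C^2)$. Hence $f(u,v,w)=f(uvw)$ is the cubic dual to the Artinian reduction by $\Lambda$. Gorenstein duality gives, for $v\in V$ and $q\in H^0(C,\omega_C^2)$,
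\begin{equation}\label{gor}
f(v,\cdot,\cdot)=0\iff v\in\Lambda,\qquad f(q,\cdot)=0\iff q\in\Lambda V.
\end{equation}

A general $\Lambda$ defines a simply branched map $C\to\PP^1$. Choose $h_1$ with a double zero $p$, and a complement of $\Lambda$ made of forms vanishing at $p$. On this complement \eqref{res} is a sum of $2g-4$ cubes. This is the bound of \cite{IR}.

The following is the only property of a general pencil needed to construct the surface.

\begin{lemma}\label{net}
If $\Lambda$ is general, then for every $a\in V\setminus\Lambda$ the net $\Lambda+a$ maps $C$ birationally onto a plane curve of degree $2g-2$.
\end{lemma}

\begin{proof}
The monodromy group of $t=h_2/h_1$ is transitive and generated by transpositions, so it is the full symmetric group. Thus there is no field strictly between $\CC(t)$ and $\CC(C)$. If $a/h_1$ belonged to $\CC(t)$, its poles would force it to be a polynomial of degree at most one in $t$, that is, $a\in\Lambda$.
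\end{proof}

Fix $a\in V\setminus\Lambda$. For $s=(s_1,s_2)$ let $f_s$ be given by \eqref{res} with $h_i-s_ia$ in place of $h_i$, and put $\beta_s=f_s(a,\cdot,\cdot)$. These forms are rational in $s$ and regular at $s=0$. If $q=av_0+h_1v_1+h_2v_2$ on $C$, put $q_s=v_0+s_1v_1+s_2v_2$. Then
\[
f_s(q,\cdot)=\beta_s(q_s,\cdot),
\]
so $q_s$ is well defined modulo the radical of $\beta_s$.

\begin{lemma}\label{const}
For $q,q'\in(\Lambda+a)V$, the difference $\beta_s(q_s,q'_s)-\beta_0(q_0,q'_0)$ depends only on $s$ and on the product $qq'\in H^0(C,\omega_C^4)$.
\end{lemma}

\begin{proof}
First let $s=(0,t)$. Modulo $h_1$ write $q=av+h_2w$ and $q'=av'+h_2w'$. Then, modulo $h_1$,
\[
\frac{a(v+tw)(v'+tw')}{h_2-ta}-\frac{avv'}{h_2}=\frac{t\,qq'}{h_2(h_2-ta)}-t\,ww'.
\]
Divide by $h_1$ and sum the residues at its zeros. The last term contributes nothing, by the residue theorem. The same computation, with the roles of the two generators exchanged, passes from $(0,s_2)$ to $(s_1,s_2)$.
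\end{proof}

\section{Multiplication operators}

In this section and the next, $\Lambda$ satisfies the conclusion of Lemma \ref{net}. We fix a splitting $V=\Lambda\oplus U$ and an expression
\[
f=\sum_{x\in\Gamma}x^3,\qquad \Gamma\subseteq U^*=\Lambda^\perp .
\]
By \eqref{gor} the finite set $\Gamma$ spans $U^*$. Let $W$ be the space of quadrics vanishing on $C$ and on $\Gamma$. Again by \eqref{gor},
\begin{equation}\label{lift}
\text{every quadric vanishing on $\Gamma$ belongs to $W+\Lambda V$.}
\end{equation}

For a subspace $A\subseteq U$, let $\supp A$ be the set of $x\in\Gamma$ that are non-zero on $A$. Put $A^+=\Lambda\oplus A$ and $W(A)=W\cap A^+V$. For $u\in U$ put
\[
D(A,u)=\{v\in V:\ uv=0\text{ on }\Gamma\setminus\supp A\}.
\]
If $uv+\sum l_iv_i\in W$ with $l_i\in A^+$, then $v\in D(A,u)$. Let $\cork(A,u)$ be the corank of the evaluation map $D(A,u)\to\CC^{\supp A}$. It is at most the number of independent linear relations among the vectors of $\supp(A+u)$.

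Suppose that $\supp A$ is linearly independent, and choose $a\in A$ vanishing nowhere on it. For $v\in D(A,u)$ there is $v_0$ with $uv=av_0$ on $\Gamma$. So \eqref{lift} gives $v_1,v_2$ with
\begin{equation}\label{rel}
uv-av_0-h_1v_1-h_2v_2\in W.
\end{equation}
Moreover $W(A)=I_C\cap A^+V$, since a quadric $Q$ in the latter space satisfies $\sum_{x\in\supp A}Q(x)x=0$.

We call $A$ \emph{admissible} if $\dim A\ge3$ and $\supp A$ is linearly independent. For the rest of the section we fix an admissible $A$, with support $\Sigma$, and an element $a$ as above.

Let $R=\Sym(A^+)/(a-1)$, and let $s_i\in R$ be the class of $h_i$. Let $M$ be the $R$-module generated by $V$, with a relation $\sum l_i\otimes v_i=0$ whenever $l_i\in A^+$ and $\sum l_iv_i\in I_C$. Let $\fp$ be the kernel of $R\to\CC(C)$, $l\mapsto l/a$. There is a non-zero $R$-linear map
\[
\ev\colon M_\fp\to\CC(C),\qquad v\mapsto v/a.
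\]
By \eqref{rel} with $u\in A$, the space $V$ generates $M$ over $\CC[s_1,s_2]$. Likewise, the graded module with the same presentation is finite over $\CC[h_1,h_2,a]$. Hence $h_1,h_2,a$ have no common zero on the projective closure of the support of $M$.

\begin{lemma}\label{gen}
Let $0\ne l\in A$, and let $D\subseteq V$ be a subspace containing $\Lambda$ and mapping onto $\CC^{\supp l}$. Then there is $\Delta\in\CC[l,s_1,s_2]\setminus\fp$ such that $\Delta V\subseteq\CC[l,s_1,s_2]D$ in $M$.

In particular, if $A_0\subseteq A$, $\dim A_0\ge2$ and $\cork(A_0,u)\le1$, then $D(A_0,u)$ generates $M_\fp$ over $R_\fp$.
\end{lemma}

\begin{proof}
Write $V=D\oplus\langle e_1,\dots,e_m\rangle$ with $le_i=0$ on $\Gamma$. By \eqref{lift} the column $e=(e_i)$ satisfies $(l-s_1G_1-s_2G_2)e\equiv0$ modulo $\CC[l,s_1,s_2]D$, for some constant matrices $G_1,G_2$. The determinant $\Delta$ of this matrix is a non-zero form of degree $m\le g-2$. So $\Delta\notin\fp$ by Lemma \ref{net}.

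For the last assertion, $D(A_0,u)$ maps onto $\CC^{\supp A_0\setminus\{y\}}$ for some $y$. Take $l\in A_0$ vanishing at $y$.
\end{proof}

Let $\KK=\CC(s_1,s_2)$. We regard $f_s$ and $\beta=\beta_s$ as forms on $V_\KK$, and put $\MM=V_\KK/\rad\beta$. The class of $v$ in $\MM$ is denoted by $[v]$. By \eqref{rel} we can define
\[
t_u\colon D(A,u)_\KK\to\MM,\qquad t_uv=[(uv)_s],\qquad\text{so that}\quad\beta(t_uv,\cdot)=f_s(u,v,\cdot).
\]
We claim that
\begin{equation}\label{comm}
\beta(t_uv,t_{u'}w)=\beta(t_{u'}v,t_uw)\qquad\text{for }v,w\in\big(D(A,u)\cap D(A,u')\big)_\KK .
\end{equation}
It suffices to take $v,w$ defined over $\CC$. At $s=0$ both sides equal $\sum_{x\in\Sigma}(uu'vw/a)(x)$, and Lemma \ref{const} gives the claim.

\begin{lemma}\label{mod}
\leavevmode
\begin{enumerate}
\item[i)] $\dim\MM=|\Sigma|$. A subspace of $V$ whose image in $\CC^\Sigma$ has codimension $j$ spans a subspace of codimension at most $j$ in $\MM$.
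\item[ii)] $M\otimes_{\CC[s_1,s_2]}\KK=\MM$, and $l\in A$ acts by the self-adjoint operator $l[v]=t_lv$.
\item[iii)] $N=M_\fp\otimes_{\CC[s_1,s_2]}\KK$ is a sum of primary components of $\MM$, and $M_\fp$ embeds in $N$.
\item[iv)] Every non-zero $l\in A_\KK$ acts invertibly on $N$. In particular every non-zero submodule of $N$ has dimension at least $3$ over $\KK$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) For $b\in U$ vanishing on $\Sigma$, write $ab=h_1b_1+h_2b_2$ on $C$. The elements $b-s_1b_1-s_2b_2$ and $h_i-s_ia$ lie in $\rad\beta_s$. At $s=0$ they span the radical of $\beta_0=\sum_{x\in\Sigma}a(x)x^2$. By semicontinuity they span $\rad\beta$, and both assertions follow.

ii) These elements vanish in $M$, so $\MM$ surjects onto $M\otimes\KK$. For $l\in A$ we have $D(A,l)=V$, and $t_l$ descends to a self-adjoint operator on $\MM$. These operators commute by \eqref{comm}. They satisfy the relations of $M$ because $f_s$ kills $I_C$. This gives the inverse map.

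iii) Apply Lemma \ref{gen} with $l=a$ and $D=\Lambda\oplus D_0$, where $a\in D_0$ and $D_0\to\CC^\Sigma$ is bijective. After inverting $\Delta\in\CC[s_1,s_2]\setminus\fp$, the module $M$ has rank $|\Sigma|$ and $|\Sigma|$ generators, so it is free. Thus $M_\fp$ has no $\CC[s_1,s_2]$-torsion. The module $N$ is a localization of the finite length module $\MM$. It is therefore the sum of the components whose primes are contained in $\fp$.

iv) Each such prime defines a surface $S'$ in the projective space with linear forms $A^+$. This surface contains the image of $C$, so it is non-degenerate. The net $\Lambda+a$ defines a finite morphism $S'\to\PP^2$. Suppose that $l$ vanishes in $\CC(S')$. Then, for general $s\in\CC^2$, the non-zero form $l(s)\in A$ vanishes on the fibre over $s$.

By Bertini, a general member of $\Lambda_s=\langle h_1-s_1a,h_2-s_2a\rangle$ cuts a smooth connected curve on a resolution of $S'$. A second member cuts the fibre on this curve as a reduced divisor. So $l(s)$ is a constant multiple of the second member on the curve, and the difference is a constant multiple of the first member on $S'$. Hence $l(s)\in\Lambda_s$, which is impossible since $A\cap\Lambda_s=0$.
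\end{proof}

As $R$ acts by self-adjoint operators, the sum of the remaining primary components is $N^\perp$. Let $\pi\colon\MM\to N$ be the projection. We now define multiplication by some forms outside $A$.

\begin{proposition}\label{op}
Assume $\cork(A,u)\le1$. Put $D=D(A,u)_\KK$, and let $E$ be its image in $\MM$. There is a self-adjoint $R$-linear operator $T_u$ on $N$ such that:
\begin{enumerate}
\item[i)] $T_u\pi[v]=\pi t_uv$ for $v\in D$;
\item[ii)] $t_uv-T_u[v]\in E^\perp\cap N^\perp$ for $v\in D$ with $[v]\in N$;
\item[iii)] $T_uM_\fp\subseteq M_\fp$ and $\ev\circ T_u=(u/a)\ev$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $E=\epsilon^\perp$, where $\epsilon\in\MM$ may be zero. By \eqref{comm},
\begin{equation}\label{sym}
\beta(t_uv,l[w])=\beta(l[v],t_uw)\qquad(v,w\in D,\ l\in A_\KK).
\end{equation}
Recall that $l=a$ acts as the identity. Let $\epsilon_l$ be the class of $l\epsilon$ in $\MM/\KK\epsilon$, and let $\rho$ be the rank of the map $l\mapsto\epsilon_l$ on $A_\KK$.

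Suppose $\rho=0$. Then $\KK\epsilon$ and $E$ are submodules, and $\epsilon\in N^\perp$ by Lemma \ref{mod} iv). By \eqref{sym}, $t_u$ induces a symmetric $R$-linear map $E\to\MM/\KK\epsilon=E^*$. This map respects primary components. Its restriction to $N$ satisfies i) and ii).

Suppose $\rho\ge1$, so that the spaces $lE$ span $\MM$. Then \eqref{sym} shows that $t_u$ descends to $E$ and extends to a self-adjoint operator $T$ on $\MM$. Identify operators, bilinear forms and $2$-tensors by means of $\beta$. The skew form $[T,l]$ vanishes on $E\times E$, so
\[
[T,l]=\epsilon\wedge\psi_l,\qquad\psi_l\in\MM/\KK\epsilon .
\]
The Jacobi identity gives $[[T,l],m]=[[T,m],l]$ for $l,m\in A_\KK$. Reducing modulo $\epsilon$ we obtain
\[
\psi_l\cdot\epsilon_m=\psi_m\cdot\epsilon_l\qquad\text{in }\Sym^2(\MM/\KK\epsilon).
\]

If $\rho\ge2$, unique factorization gives $\psi_l=\lambda\epsilon_l$ with $\lambda\in\KK$ independent of $l$. Since $[\epsilon\otimes\epsilon,l]=\epsilon\wedge\epsilon_l$, the operator $T-\lambda\,\epsilon\otimes\epsilon$ is $R$-linear. It still extends $t_u$, and we replace $T$ by it.

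If $\rho=1$, then $A_\KK\epsilon$ has dimension $2$. As $\dim A\ge3$, there is $l\ne0$ with $l\epsilon=0$. Then $\psi_l=0$, so $T$ commutes with $l$ and preserves the two summands of $\MM$ on which $l$ is invertible and nilpotent. The first summand contains $N$ and is orthogonal to $\epsilon$. Therefore $T$ is $R$-linear on it.

In both cases $T$ preserves $N$ and $N^\perp$, and $T_u=T|_N$ satisfies i) and ii).

Finally, $D(A,u)$ generates $M_\fp$ by Lemma \ref{gen}. For $v\in D(A,u)$ the element $(uv)_s$ lies in $M$ and has value $uv/a^2$ on $C$. So i) implies iii).
\end{proof}

\begin{proposition}\label{prop}
Let $A_0\subseteq A$ have dimension at least $2$, and assume $\cork(A,u)\le1$ and $\cork(A_0,u)\le1$. Let $S\supseteq C$ be an integral surface whose projection by $A^+$ is a surface. If $I_S$ contains $W(A)$ and $W(A_0+u)$, then it contains $W(A+u)$.
\end{proposition}

\begin{proof}
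Since $W(A)\subseteq I_S$, the rule $v\mapsto v/a$ defines a non-zero $R$-linear map $\lambda\colon M_\fp\to\CC(S)$. So the projection of $S$ lies in the support of $M$, and $s_1,s_2$ are algebraically independent on $S$. Hence $\lambda$ extends to $N$.

The map $\psi=\lambda\circ T_u-(u/a)\lambda$ is $R$-linear. Let $Q=uv+\sum l_iv_i\in W(A+u)$, with $l_i\in A^+$. From $f_s(Q,\cdot)=0$ we get $t_uv+\sum l_i[v_i]=0$, and therefore $\psi(\pi[v])=-Q/a^2$ in $\CC(S)$. By \eqref{rel} for $A_0$ and the hypothesis, $\psi$ vanishes on the image of $D(A_0,u)$. Lemma \ref{gen} now gives $\psi=0$.
\end{proof}

\section{From sums of cubes to surfaces}

We now prove Theorem A i), in a form that needs only one pencil.

\begin{theorem}\label{main}
Let $\Lambda$ be a base-point-free pencil satisfying the conclusion of Lemma \ref{net}. If its cubic $f$ is a sum of $d\le2g-7$ cubes, then $C$ lies on an integral surface $S$ with
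\[
\dim(I_C/I_S)_2\le d-g+2\qquad\text{and}\qquad\deg S\le d.
\]
\end{theorem}

\begin{proof}
We may assume $|\Gamma|=d$. Annihilators of subsets of $\Gamma$ are taken in $U$.

\smallskip
\emph{Step 1: choice of a basis.} As in matroid partitioning \cite{Ed}, choose a basis $\mathcal B\subseteq\Gamma$ of $U^*$ whose complement $F=\Gamma\setminus\mathcal B$ has the largest possible rank. Put
\[
A=F^\perp,\quad\Sigma=\mathcal B\setminus\langle F\rangle,\quad Y=\mathcal B\cap\langle F\rangle,\quad F''=F\cap\langle Y\rangle,\quad F'=F\setminus F''.
\]
Then $\supp A=\Sigma$ and $\dim A\ge2(g-2)-d\ge3$. So $A$ is admissible, and we use the notation of Section 2.

The expansion of any $x\in F'$ in $\mathcal B$ involves some $p\in\Sigma$. If $x$ lay in $\langle F\setminus\{x\}\rangle$, exchanging $x$ and $p$ would increase the rank of $F$. Hence there is $u_x\in U$ with $u_x(x)=1$ which vanishes on $F\setminus\{x\}$. In particular $\langle F\rangle=\langle F'\rangle\oplus\langle F''\rangle$.

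Take a basis of $A$ containing $a$, extend it to a basis of $(F')^\perp$, and add the $u_x$. This gives a basis $\mathcal U$ of $U$. The map $Y^\perp\to\CC^\Sigma$ is bijective, so we may identify $\MM$ with $(Y^\perp)_\KK$. We have
\begin{equation}\label{dom}
Y^\perp\subseteq D(A,u)\ \text{ for }u\in(F')^\perp,\qquad Y^\perp\cap x^\perp\subseteq D(A,u_x).
\end{equation}
Thus $T_u$ is defined for every $u\in\mathcal U$.

\smallskip
\emph{Step 2: the operators commute.} For each $u\in\mathcal U$ there is a subspace $N_u\subseteq N$, of codimension at most one, which lies in $D(A,u)_\KK$ and on which $t_u=T_u$. To see this we use \eqref{dom} and Proposition \ref{op} ii). If $u\in(F')^\perp$, take $N_u=N$. If $u=u_x$ and $E^\perp\cap N^\perp=0$, take the elements of $N$ vanishing at $x$. In the remaining case $E$ is the hyperplane $(Y^\perp\cap x^\perp)_\KK$ and contains $N$, and we take the kernel of $t_u-T_u\colon N\to E^\perp$.

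By \eqref{comm}, the alternating form $\omega=\beta([T_u,T_{u'}]\,\cdot,\cdot)$ on $N$ restricts to zero on $N_u\cap N_{u'}$. So its rank is at most $4$. On the other hand, $R$ is self-adjoint for $\omega$. Hence every cyclic submodule of $N/\rad\omega$ is isotropic. A non-zero cyclic submodule has dimension at least $3$, because non-zero elements of $A_\KK$ act invertibly. So $\omega\ne0$ would force its rank to be at least $6$. Therefore $[T_u,T_{u'}]=0$.

\smallskip
\emph{Step 3: the surface.} The $T_u$ make $N$ a module over $\Sym V/(a-1)$. By Proposition \ref{op} iii), the annihilator $J$ of $N$ vanishes on $C$. Choose a minimal prime of $J$ contained in the ideal of $C$. The quotient by $J$ embeds in $\operatorname{End}_\KK N$, so this prime meets $\CC[s_1,s_2]$ only in zero. It therefore defines an integral surface $S\supseteq C$ with
\begin{equation}\label{deg}
[\CC(S):\KK]\le\dim N\le g-2.
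\end{equation}

Embed $\CC(S)$ in an algebraic closure of $\KK$, and extend scalars to that field. Let $z$ be the generic point of $S$, seen as the functional $z(v)=v/a$ on $V$. There is a non-zero $w\in N$ with $T_uw=z(u)w$ for all $u\in\mathcal U$. Since $T_u\pi[a]=\pi[u]$, we have $\beta(w,\cdot)=\beta(w,a)z$. So we may normalize $w$ by $\beta(w,\cdot)=z$. Representing $w$ in $Y^\perp$, put
\[
\xi=z^2-f_s(w,\cdot,\cdot).
\]
A quadric $Q\in I_C$ contains $S$ if and only if $\xi(Q)=0$.

For $u\in\mathcal U$ and $v\in D(A,u)$ we have $f_s(w,u,v)=\beta(w,T_u\pi[v])=z(u)z(v)$, that is, $\xi(u,v)=0$. For $u\in\mathcal U\cap(F')^\perp$ we have $t_uw=T_uw=z(u)w$, and so $\xi(u,\cdot)=0$. Also $\xi(h_i,\cdot)=s_i\xi(a,\cdot)=0$. It follows that
\[
\xi\in\Sym^2\langle F'\rangle,\qquad W(A+u_x)\subseteq I_S\quad(x\in F').
\]
Since $\xi(u_x,\cdot)$ kills $D(A,u_x)$, we can write
\begin{equation}\label{row}
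\xi(u_x,\cdot)=c_xx+\sum_{y\in Y}\nu^x_y\,u_x(y)\,y .
\end{equation}

\smallskip
\emph{Step 4: $\nu^x_y=\nu^{x'}_y$ whenever $u_x(y)u_{x'}(y)\ne0$.} Let $x\ne x'$ be in $F'$. Choose $p,p'\in\Sigma$ occurring in the expansions of $x$ and $x'$ respectively. After exchanging $(x,p)$ with $(x',p')$ if necessary, we may assume:
\begin{quote}
$(*)$ if $p$ and $p'$ are proportional on $A+u_x$, they are proportional on $A+u_{x'}$.
\end{quote}
Modify $u_x$ and $u_{x'}$ by multiples of $a$ so that they vanish at $p$. This does not affect \eqref{row}. Put $A_0=A\cap p^\perp$ and $A_1=A_0+u_x$. The support of $A_1$ lies in the basis $(\mathcal B\setminus\{p\})\cup\{x\}$. So $A_1$ is admissible, and $\supp(A_1+u_{x'})$ carries at most one linear relation.

The projection of $S$ by $A_0^+$, hence also by $A_1^+$, is a surface. Otherwise it would coincide with the projection of $C$. By Lemma \ref{net}, $\CC(S)$ would then contain an extension of $\CC(s_1/s_2)$ of degree $2g-2$. As $\KK$ is purely transcendental over $\CC(s_1/s_2)$, this contradicts \eqref{deg}.

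By Step 3, $I_S$ contains $W(A_1)$ and $W(A_0+u_{x'})$. Proposition \ref{prop}, applied to $A_1$, gives $W(A_1+u_{x'})\subseteq I_S$. By \eqref{lift}, $\xi$ then kills every quadric of $(A_1+u_{x'})V$ that vanishes on $\Gamma$. So there are scalars $\mu_y$ with
\[
\xi(u,\cdot)=\sum_{y\in\Gamma}\mu_y\,u(y)\,y\qquad\text{for }u\in A_1+u_{x'}.
\]
Take $u\in A_1$, and compare with $\xi(A,\cdot)=0$ and \eqref{row}. Since $\supp A_1$ is independent, $\mu_y=0$ on $\Sigma\cap\supp A_1$ and $\mu_y=\nu^x_y$ on $Y\cap\supp u_x$. If $p'\notin\supp A_1$, then $u_{x'}(p')=0$ by $(*)$. So $\mu_{p'}u_{x'}(p')=0$ in every case.

The difference of our two expressions for $\xi(u_{x'},\cdot)$ is thus a linear relation on $\mathcal B\cup\{x'\}$ that does not involve $p'$. Such a relation is trivial. Hence $\mu_y=\nu^{x'}_y$ on $Y\cap\supp u_{x'}$, as required.

\smallskip
\emph{Step 5: counting quadrics.} By Step 4, \eqref{row} holds with coefficients $\nu_y$ independent of $x$. Then $\xi-\sum c_xx^2-\sum\nu_yy^2$ kills $A^+$ and all the $u_x$, so it lies in $\Sym^2\langle F''\rangle$.

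Let $\mathcal E\subseteq\CC^Y$ be the space of those $\nu$ for which
\[
\sum_{y\in Y}\nu_yy^2=\zeta'_\nu+\zeta''_\nu,\qquad\zeta'_\nu\in\Sym^2\langle F'\rangle,\quad\zeta''_\nu\in\Sym^2\langle F''\rangle .
\]
We have shown that $\xi$ is a linear combination of the $x^2$, $x\in F'$, and of the $\zeta'_\nu$, $\nu\in\mathcal E$. Let $b_\nu\in U$ vanish on $\Sigma$ and agree with $\nu$ on $Y$. The form
\[
f(b_\nu,\cdot,\cdot)=\zeta'_\nu+\sum_{x\in F'}b_\nu(x)x^2+\theta_\nu,\qquad\text{where }\theta_\nu=\zeta''_\nu+\sum_{x\in F''}b_\nu(x)x^2,
\]
kills $(I_C)_2$. So a quadric of $I_C$ contains $S$ as soon as it vanishes on $F'$ and is killed by all the $\theta_\nu$.

We claim that the $\theta_\nu$ span a space of dimension at most $\dim\langle F''\rangle$. Put $Y_0=Y\cap\langle F'\rangle$, $Y_1=Y\setminus Y_0$ and $G=\langle Y_1\rangle\cap\langle F''\rangle$. Then $\mathcal E=\CC^{Y_0}\oplus(\mathcal E\cap\CC^{Y_1})$.

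For $\nu\in\CC^{Y_0}$ we have $\zeta''_\nu=0$, and $b_\nu$ vanishes on $G$. So the first summand contributes at most $\dim\langle F''\rangle-\dim G$. For the second, choose $u\in(F')^\perp$ vanishing nowhere on $Y_1$. The map $\nu\mapsto\sum\nu_yu(y)y=\zeta''_\nu(u,\cdot)$ embeds $\mathcal E\cap\CC^{Y_1}$ in $G$. This proves the claim.

Consequently $\dim(I_C/I_S)_2\le|F|=d-g+2$, so $S$ imposes at most $2g-1+d$ conditions on quadrics. A general codimension two section of $S$ consists of $\deg S$ points in linearly general position in $\PP^{g-3}$. Castelnuovo's argument \cite[III.2]{ACGH} shows that $S$ imposes at least
\[
g+(g-1)+\min\{\deg S,\,2g-5\}
\]
conditions. Hence $\deg S\le d$.
\end{proof}

\section{Canonical curves on surfaces of low degree}

Let $S\supseteq C$ be an integral surface of degree $e\le2g-6$. Let $X$ be the minimal resolution of its normalization, $H$ the hyperplane class on $X$, and $q=h^1(X,\OO_X)$. Let $p$ be the geometric genus of a general hyperplane section. Part iii) below adapts the argument given in \cite{DZ} for rational surfaces.

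\begin{proposition}\label{surf}
\leavevmode
\begin{enumerate}
\item[i)] $p\le e-g+2$, and $C$ lifts to $X$. The surface $X$ is birationally ruled over a curve $B$ of genus $q$, and $C$ covers $B$ with degree at least $2$.
\item[ii)] $e\ge g+2q-3$. If $e>g-2$ and the fibres of the ruling are lines, then $C\to B$ has degree $2$ and $e=g+2q-3$.
\item[iii)] If $q\le2$, then $\ap(C)\le e$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) By Castelnuovo's bound, a general hyperplane section of $S$ has arithmetic genus at most $e-g+2<g$. It cannot have $2g-2$ singular points, so $S$ is smooth at the general point of $C$, and $C$ lifts. Since $K_X\cdot H=2p-2-e<0$, the surface $X$ is ruled. The last assertion follows from $q\le p<g$.

ii) If $e=g-2$, then $q=0$. If the fibres have degree at least $2$, then $p\ge2q-1$ by Hurwitz, and i) gives the inequality. Now suppose that the fibres are lines and $e>g-2$. If they met $C$ in three or more points, every quadric through $C$ would contain $S$. By the Enriques--Petri theorem \cite[III.3]{ACGH} we would then have $e=g-2$. So $\phi\colon C\to B$ has degree $2$, and $S$ is a birational image of $\PP(\phi_*\omega_C)$. Thus $e=\deg\phi_*\omega_C=g+2q-3$.

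iii) A general $\Lambda$ cuts on $S$ a set $\Xi$ of $e\le2(g-3)$ points in linearly general position in $\PP^{g-3}$. The ideal of such a set is generated by quadrics \cite{GL}. The Koszul sequence
\[
0\to\OO_X\to\OO_X(H)^{\oplus2}\to\mathcal I_\Xi(2H)\to0
\]
restricts on $C$ to the Koszul sequence of $\Lambda$. So the coboundary in $H^1(C,\OO_C)=V^*$ of a quadric $Q$ through $\Xi$ annihilates $\Lambda$ and lies in the image of $H^1(X,\OO_X)$. This image is a fixed space of dimension at most $2$. As $\Lambda$ is general, the coboundary is zero, and $Q\in I_C+\Lambda V$. Hence $f$ kills the cubics through $\Xi$, so it is a linear combination of the $x^3$, $x\in\Xi$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Part i) follows from Lemma \ref{net} and Theorem \ref{main}. Under either hypothesis of ii), every surface of degree at most $d$ through $C$ has $q\le2$, by Proposition \ref{surf} i) and ii). So for every $d'\le d$ the conditions $\ap(C)\le d'$ and $\sigma(C)\le d'$ are equivalent.
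\end{proof}

\section{Double covers}

We use two known results.
\begin{itemize}
\item Lovitz and Petrov \cite[Splitting theorem]{LP}: let $x_1,\dots,x_n$ be non-zero vectors, $n\ge2$, spanning a space of dimension $j$. If the $x_i^3$ span a space of dimension at most $3(j-1)$, they can be divided into two non-empty families whose spans form a direct sum.
\item Carlini, Catalisano and Chiantini \cite[Proposition 3.1]{CCC}: adding the cube of a new variable to a cubic form raises its Waring rank by one.
\end{itemize}

\begin{proof}[Proof of Theorem B]
i) Let $\phi\colon C\to B$ be the cover. Write $\phi_*\omega_C=\omega_B\oplus\mathcal L$, with $\deg\mathcal L=g-1$, and correspondingly $V=V^+\oplus V^-$. The ruled surface $X=\PP(\phi_*\omega_C)$ has tautological class $H$ with $H^2=e:=g+2\gamma-3$. It contains $C$ and the section $B_0$ on which $V^-$ vanishes, and these two curves are disjoint. Omitting pull-backs from $B$, we have
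\[
C\sim2H-2K_B,\qquad B_0\sim H-\mathcal L,\qquad K_X\sim-2H+2K_B+\mathcal L .
\]
So $\omega_X(-H)$ has a rational section $\eta$ with divisor $-C-B_0$.

Let $\Lambda$ be general. Take the Poincar\'e residue of $uvw\,\eta/(h_1h_2)$ along the curve $h_1=0$ on $X$, and apply the residue theorem. By \eqref{res} we get
\[
f=\sum_{x\in\Xi}x^3+f_B .
\]
Here $\Xi$ consists of non-zero vectors representing the $e$ base points of $\Lambda$ on $X$. The form $f_B$ is a non-zero multiple of \eqref{res} for the curve $B$ and the image $\Lambda^+$ of $\Lambda$ in $V^+$.

If $B$ is elliptic, then $f_B=0$. The same holds if $B$ is hyperelliptic, because then $V^+V^+=\Lambda^+V^+$. So in all cases $f_B=\sum_{x\in\Theta}x^3$ for a minimal set $\Theta\subseteq(V^-)^\perp$, with $|\Theta|=\ap(B)\le2\gamma-2$. This proves $\ap(C)\le e+\ap(B)$.

Now let $f=\sum_{x\in\Gamma}x^3$ be minimal. The cubes of the vectors of $\Gamma$, $-\Xi$ and $-\Theta$ sum to zero, and there are at most $2(g+4\gamma-5)$ of them. Divide them into as many families as possible whose spans form a direct sum. Each family then sums to zero:
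\[
\sum_{\Gamma_i}x^3=\sum_{\Xi_i}x^3+\sum_{\Theta_i}x^3 .
\]
Suppose that a family has $n$ members, whose vectors span a space of dimension $j$. By \cite{LP} we have $3(j-1)<n-1$. Hence $3j\le2g+8\gamma-9$, and $g\ge14\gamma$ gives $j<g-2\gamma$.

The points of $\Xi$ lie off $B_0$ and on distinct fibres. Since $\deg\mathcal L=g-1$, any $g-2\gamma$ of them are independent as functionals on $V^-$. Thus $|\Xi_i|<g-2\gamma$, and $\Xi_i$ is independent modulo $\langle\Theta\rangle$. By \cite{CCC} and the minimality of $\Theta$, we get $|\Gamma_i|\ge|\Xi_i|+|\Theta_i|$. Summing over $i$ gives $\ap(C)\ge e+\ap(B)$.

ii) If $2\gamma-1\le c$, then $g\ge14\gamma$. So i) gives the ``if'' part.

Conversely, let $\ap(C)=g-2+c$. By Theorem A, $C$ lies on a surface of degree $e$ with $g-2<e\le g-2+c$. In the notation of Section 4,
\[
(K_X+H)^2=K_X^2+4p-4-e\le5+4c-e<0 .
\]
So $K_X+H$ is negative on an extremal ray. Every $(-1)$-curve of $X$ has positive degree, and $X=\PP^2$ would force $e\le4$. Hence the ray is spanned by the fibre of a ruling, and this fibre has degree one. By Proposition \ref{surf} ii), $C$ is a double cover of a curve of genus $\gamma$ with $2\gamma-1\le c$. Since $C$ is not hyperelliptic, $\gamma\ge1$, and i) applies.
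\end{proof}

\section{General curves}

Surfaces of low degree through a general canonical curve were studied by Ciliberto and Harris \cite{CH}. We include a proof of the estimate we need, without claiming novelty for it.

\begin{lemma}\label{general}
A general curve $C$ of genus $g\ge9$ has $\sigma(C)\ge2g-5$.
\end{lemma}

\begin{proof}
Suppose that $C$ lies on a surface of degree $e\le2g-6$. We use the notation of Section 4 and put $K=K_X$. As $C$ covers no irrational curve, $X$ is rational. From $e>2p-2$ we get $H^1(X,H)=0$. From $H\cdot(H-C)<0$ we get $h^0(X,H)=g$. Hence $p=e-g+2$ and $K\cdot H=e-2g+2$.

The space $H^1(C,\omega_C)$ injects into $H^2(X,H-C)$, so $K+C-H$ is equivalent to an effective divisor $Z$. We have $Z\cdot H=Z\cdot C=0$. Thus $Z^2=K\cdot Z$, which is non-negative because the resolution is minimal. By the Hodge index theorem $Z=0$, that is, $C\sim H-K$.

Put $L=K+H$. If $L$ is not nef and big, then either $X=\PP^2$, or $X$ has a ruling with fibre $\Phi$ such that $L\cdot\Phi\le0$, whence $C\cdot\Phi\le4$. But $C$ is not a plane curve and has gonality greater than $4$. So $L$ is nef and big, and $\chi(K+L)\ge0$ by Kawamata--Viehweg vanishing. Therefore $L^2+2=\chi(L)+\chi(K+L)\ge p$, which gives
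\[
K^2\ge3g-4-2e,\qquad C^2=K^2+4g-4-e>0 .
\]

A vector field on $X$ tangent to $C$ vanishes along $C$. It is then zero, since $C$ meets the fibres of a ruling in more than two points. The pairs $(X,C)$ dominate the moduli space of curves, so
\[
3g-3\le h^1\big(T_X(-\log C)\big)\le10-2K^2+h^0\big(\OO_C(C)\big).
\]
If $\OO_C(C)$ is non-special, the right side is at most $e+11\le2g+5$. If it is special, Clifford's theorem bounds the right side by $15+\frac52(e-g)\le\frac52g$. Both bounds are smaller than $3g-3$, a contradiction.
\end{proof}

In genus $9$ we use the doubly tangent sections of Iliev and Ranestad \cite[Sections 2 and 3]{IR}. They obtain twelve cubes under the assumption that such a section exists. We verify this assumption by a Chern class computation.

\begin{proof}[Proof of Theorem C]
The lower bound follows from Lemma \ref{general} and Theorem A i). The upper bound was recalled in Section 1. It remains to show that $\ap(C)\le12$ when $g=9$.

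By Mukai \cite{Mu}, the general canonical curve of genus $9$ is a linear section of the Lagrangian Grassmannian $G=LG(3,6)\subseteq\PP^{13}$. This is an arithmetically Gorenstein sixfold of degree $16$. So $f$ is dual to the Artinian reduction of $G$ defined by a general $\Pi=\PP^6$.

We claim that $\Pi$ meets some embedded tangent space $T_nG$ in a line. Let $x_1,x_2,x_3$ be the Chern roots of the dual tautological bundle. Put $h=x_1+x_2+x_3$ and $\tau=x_1x_2x_3$. The relation $\prod(1-x_i^2)=1$ gives $\sum_{i<j}x_ix_j=h^2/2$ and $h\tau=h^4/8$. The dual of the bundle of affine tangent spaces has total Chern class
\[
(1+h)\prod_{i\le j}(1+h-x_i-x_j)=1+3h+\tfrac92h^2+(5h^3-7\tau)+\cdots .
\]
The Porteous class of the locus where $\dim(\Pi\cap T_nG)\ge1$ is therefore $c_2^2-c_1c_3=\frac{63}8h^4$. It is non-zero, which proves the claim.

The pairs $(n,\Pi)$ with $\dim(\Pi\cap T_nG)\ge1$ form an irreducible variety. So we may assume that $\PP^7=\langle n,\Pi\rangle$ is general among the spaces containing a general plane through $n$ in $T_nG$. Near $n$, the variety $G$ is parametrized by the minors of a symmetric $3\times3$ matrix. The plane corresponds to a general pencil of such matrices, and meets $G$ only at $n$. On this pencil the $2\times2$ minors span all binary quadrics.

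It follows that the local ring of $\PP^7\cap G$ at $n$ is defined, in two variables, by two equations with coprime quadratic initial forms. It has length $4$, and the cube of its maximal ideal is zero. By Bertini, the rest of $\PP^7\cap G$ consists of $12$ reduced points.

The linear forms on $\PP^7$ vanishing at $n$ restrict isomorphically to those on $\Pi$. A cubic in these forms which vanishes at the $12$ points vanishes on the scheme $\PP^7\cap G$. Since $G$ is arithmetically Cohen--Macaulay, such a cubic is killed by $f$. Hence $f$ is a sum of $12$ cubes.
\end{proof}

\end{document}
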